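\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathbf T}
\newcommand{\Fb}{\overline{\mathbf F}_p}
\newcommand{\ep}{\epsilon}
\newcommand{\Ol}{\operatorname{Ol}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\codim}{\operatorname{codim}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Structure of large zero-sum-free sequences in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in an abelian group is zero-sum-free if no nonempty subsequence adds up to zero. For fixed $d$ and a large prime $p$, we answer the following question:
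\vskip2mm
\centerline{\it Which zero-sum-free sequences in $\F_p^d$ have nearly maximal length?}
\vskip2mm
\noindent Up to $o(p)$ terms, they are the ones built along a complete flag of subspaces. We prove a corresponding result for sets, and deduce that the Olson constant of $\F_p^d$ is $(d-1)p+\sqrt{2p}+O_d(1)$. This establishes a conjecture of Gao, Ruzsa and Thangadurai up to an additive constant, which cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and $A$ a sequence of elements of $G$. We write $\sigma(B)$ for the sum of a subsequence $B$, and
$$S_A:=\{\sigma(B)\mid \emptyset\ne B\subset A\},\qquad \Sigma(A):=S_A\cup\{0\}.$$
The sequence is {\it incomplete} if $S_A\neq G$, and {\it zero-sum-free} if $0\notin S_A$. The {\it Olson constant} $\Ol(G)$ is the least $m$ such that no set of $m$ distinct elements of $G$ is zero-sum-free.

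\vskip2mm
{\it Example.} The set $\{1,\dots,k\}$ is zero-sum-free in $\F_p$ when $k(k+1)/2<p$. So is the sequence consisting of $p-1$ ones.
\vskip2mm

Vu \cite{Vu} proposed to treat extremal problems about subset sums by describing all sets that come close to being extremal. He did this for incomplete sets, by a method that needs about $\sqrt{|G|\log|G|}$ elements. With Nguyen \cite{NV} he then turned to $\F_p^d$, where zero-sum-free sequences have only $O_d(p)$ terms. The main facts known in this setting are the following.

\begin{theorem}\label{old} Let $p$ be a prime.
\begin{itemize}
\item The longest zero-sum-free sequences in $\F_p^d$ have $d(p-1)$ terms.
\item A zero-sum-free sequence of length $2p-2$ in $\F_p^2$ has a term of multiplicity at least $p-2$.
\item $\Ol(\F_p)-1$ is the largest $k$ with $k(k+1)/2<p$.
\item $\Ol(\F_p^2)=p-1+\Ol(\F_p)$ if $p$ is large.
\item $\Ol(\F_p^d)=(d-1+o(1))p$ for fixed $d$.
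\end{itemize}
\end{theorem}

The first statement is Olson's evaluation of the Davenport constant \cite{Ol}. The second follows from ``Property B'', conjectured by Gao and Geroldinger and proved by Reiher \cite{Re}. We know of no counterpart for $d\ge3$ and large $p$. The third is due to Balandraud \cite{Ba}, after work on large primes in \cite{DP,NSV}. The fourth was proved by Gao, Ruzsa and Thangadurai \cite{GRT}, who conjectured that for every $d$ and all large $p$,
\begin{equation}\label{conj}
\Ol(\F_p^d)=(d-1)(p-1)+\Ol(\F_p).
\end{equation}
The last statement confirms the leading term of \eqref{conj}. It is due to Nguyen and Vu \cite{NV} for $d=3$ and to Pohoata and Zakharov \cite{PZ} in general. For sharp bounds on $\Ol(G)$ in terms of $|G|$ alone, see the recent papers \cite{HZ,Liu}.

Our subject is the inverse problem in arbitrary dimension:
\vskip2mm
\centerline{\it What do the nearly extremal zero-sum-free sequences and sets look like?}
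\vskip2mm
\noindent We answer both versions. For sets the answer is precise enough to reduce the error term for $\Ol(\F_p^d)$ from $o(p)$ to $O_d(1)$.

{\it Notation.} Subsequences are sets of positions, so equal terms in different positions are distinguished. $m^*A$ is the set of sums of $m$-term subsequences of $A$. A {\it flat} is a nonempty affine subspace, and its {\it direction} is the parallel linear subspace. The word ``subspace'' alone means a linear subspace.

\section{The characterization of large zero-sum-free sequences}

Given a basis $e_1,\dots,e_d$ of a vector space, let $V_j$ be the span of $e_1,\dots,e_j$. We call $\Pi_j:=e_j+V_{j-1}$ the $j$th {\it level}. In particular $\Pi_1=\{e_1\}$.

\begin{fact}\label{flag}
A sequence in $\F_p^d$ made of at most $p-1$ terms from each level is zero-sum-free.
\end{fact}

Indeed, if $j$ is the highest level used by a subsequence, the $j$th coordinate of its sum is nonzero. Our first theorem says that there is essentially no other construction.

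\begin{theorem}\label{main1}
For every $d\ge1$ and $\ep>0$ there is $\delta>0$ such that the following holds for all large primes $p$. If $A$ is a zero-sum-free sequence in $\F_p^d$ with $|A|\ge(d-\delta)p$, then there is a basis for which each of $\Pi_1,\dots,\Pi_d$ contains at least $(1-\ep)p$ terms of $A$. In particular, some term has multiplicity at least $(1-\ep)p$.
\end{theorem}

A set cannot fill the first level. The natural substitute is a zero-sum-free subset of the line $V_1$.

\begin{theorem}\label{main2}
For every $d\ge2$ and $\ep>0$ there are $\delta,C>0$ such that the following holds for all large primes $p$. If $A$ is a zero-sum-free subset of $\F_p^d$ with $|A|\ge(d-1-\delta)p$, then there is a basis for which each of $\Pi_2,\dots,\Pi_d$ contains at least $(1-\ep)p$ elements of $A$, and
$$|A\setminus V_1|\le (d-1)p+C.$$
\end{theorem}

\begin{corollary}\label{olson}
For every $d\ge2$ there is $C(d)$ such that for all large primes $p$,
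$$-2\le \Ol(\F_p^d)-(d-1)p-\Ol(\F_p)\le C(d).$$
Hence $\Ol(\F_p^d)=(d-1)p+\sqrt{2p}+O_d(1)$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{main2}, since $|A\cap V_1|<\Ol(\F_p)$.

For the lower bound, let $k$ be maximal with $k(k+1)/2+d-2<p$, so that $k\ge\Ol(\F_p)-2$. Take $e_1,2e_1,\dots,ke_1$, any $p-1$ points of $\Pi_2$, and, for each $j\ge3$, the $p$ points $e_j+e_1$ and $e_j+xe_2$ $(x\ne0)$, which add up to $e_1$. Working down from the top, we see that a zero-sum subset takes all or none of the points of each level $j\geq 3$, and none of level $2$. If it is nonempty, its sum is $me_1$ with $0<m<p$, which is impossible. So we have a zero-sum-free set of size $(d-1)p+k-1$.
\end{proof}

\begin{remark} Two comments are in order.
\begin{itemize}
\item The lower bound exceeds the right side of \eqref{conj} when $d\ge4$, so the conjecture can hold only up to an additive constant. Constructions of this kind are due to Ordaz, Philipp, Santos and Schmid \cite{OPSS}. What is new is the upper bound.
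\item By Fact \ref{flag}, nothing can be added to Theorem \ref{main1} about the position of the terms inside the levels.
\end{itemize}
\end{remark}

Section 3 contains the key tool, a theorem on lattice points in zonotopes which we prove by Hodge theory. Theorem \ref{main1} is deduced in Section 4. Section 5 develops an algebraic exchange argument that is sensitive to a bounded excess of terms, and Section 6 uses it to prove Theorem \ref{main2}. We end with some remarks in Section 7.

\section{The existence of a lattice point in a zonotope}

Let $b_1,\dots,b_N\in\Z^n$ carry weights $\lambda_1,\dots,\lambda_N>0$. For a subspace $H$ of $\R^n$ put
$$\lambda(H):=\sum_{b_i\in H}\lambda_i,\qquad Z_H:=\sum_{b_i\in H}[0,\lambda_i]\,b_i,\qquad Z:=Z_{\R^n}.$$
The relative interior of $Z_H$ consists of the sums $\sum_{b_i\in H}x_ib_i$ with $0<x_i<\lambda_i$.

\begin{theorem}\label{zon}
Let $n\ge2$ and let $b_1,\dots,b_N$ be nonzero vectors generating $\Z^n$. Assume that $\lambda(\R^n)=n$ and that $\lambda(H)<\dim H$ for every proper nonzero subspace $H$. Then there is a nonzero subspace $H$, spanned by some of the $b_i$, such that the relative interior of $Z_H$ contains a point of the group generated by $\{b_i\mid b_i\in H\}$.
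\end{theorem}

We work on the torus $\T=(\C^*)^n$, with Haar measure $\mu$ and monomials $z^u$, $u\in\Z^n$. Write $\log|z|=(\log|z_1|,\dots,\log|z_n|)$, and let $h_Q(\xi)=\max_{x\in Q}\langle x,\xi\rangle$ for a polytope $Q$. Since $|1-z^b|\le2\max(1,|z^b|)$, we have
\begin{equation}\label{growth}
\sum_i\lambda_i\log|1-z^{b_i}|\le h_Z(\log|z|)+O(1).
\end{equation}
Lattice points will come from the following standard observation.

\begin{lemma}\label{newton}
If $g$ is meromorphic on $\T$ and $\int|g|^2e^{-2h_Q(\log|z|)}d\mu<\infty$, then $g$ is a Laurent polynomial whose exponents lie in the interior of $Q$.
\end{lemma}

\begin{proof}
A locally square integrable meromorphic function is holomorphic, so $g=\sum g_uz^u$. By Parseval's identity, the integral is a positive multiple of
$$\sum_u|g_u|^2\int_{\R^n}e^{2\langle u,\xi\rangle-2h_Q(\xi)}d\xi.$$
If $u$ is not interior to $Q$, then $\langle u,\xi_0\rangle\ge h_Q(\xi_0)$ for some $\xi_0\ne0$. The integrand is then bounded below on a tube around the ray through $\xi_0$, so $g_u=0$.
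\end{proof}

We first treat the easier situation in which there is weight to spare. The proof is the usual H\"ormander--Bombieri construction.

\begin{lemma}\label{cover}
If $\sum_{b_i\notin H}\lambda_i>\codim H$ for every proper subspace $H$, including $H=0$, then every translate of $Z$ has a lattice point in its interior.
\end{lemma}

\begin{proof}
Discard the zero vectors. The hypothesis still holds for the weights $(1-c)\lambda_i$ if $c>0$ is small. By Edmonds' description of the matroid polytope \cite{Ed}, there is then a convex combination $\lambda^*$ of indicator vectors of bases among the $b_i$ such that $\lambda_i^*\le(1-c)\lambda_i$. Let $\Delta$ be the standard simplex. For small $\ep>0$, the given translate of $Z$ contains a polytope $Q=y+(1-c)Z+2\ep\Delta$. Consider the plurisubharmonic function
$$\psi=\Big(1-\frac\ep n\Big)\sum_i\lambda_i^*\log|1-z^{b_i}|^2+\ep\log\sum_j|1-z_j|^2+2\langle y,\log|z|\rangle.$$
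Near the identity $\mathbf 1\in\T$ we have $e^{-\psi}\gg|z-\mathbf 1|^{-2n}$, which is not integrable. Elsewhere $e^{-\psi}$ is locally integrable. This follows from H\"older's inequality, because the monomials belonging to a basis are local coordinates.

We use H\"ormander's theorem in the form \cite[Theorem 4.2.6]{Ho}. If $\psi$ is plurisubharmonic on a pseudoconvex domain in $\C^n$ and $f$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial u=f$ has a solution with
$$\ep\int|u|^2e^{-\psi}(1+|z|^2)^{-\ep}\le\int|f|^2e^{-\psi}(1+|z|^2)^{2-\ep},$$
provided the right side is finite. On $\T$ we may integrate against $\mu$, since the logarithm of its density is pluriharmonic.

Take $f=\bar\partial\chi$, where $\chi$ is smooth, compactly supported and equal to $1$ near $\mathbf 1$. Then $u$ is holomorphic near $\mathbf 1$ and must vanish there. So $g=\chi-u$ is holomorphic and nonzero. Since $\psi+\ep\log(1+|z|^2)\le2h_Q(\log|z|)+O(1)$, Lemma \ref{newton} gives a lattice point in the interior of $Q$.
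\end{proof}

In Theorem \ref{zon} there is no weight to spare, and the construction of $g$ can be obstructed. We show that the obstruction produces a lattice point on a facet through the origin. The argument was suggested by the Koll\'ar--Shokurov connectedness principle, though it does not use it.

\begin{proof}[Proof of Theorem \ref{zon}]
Fix the $b_i$. All weights are less than $1$, so only finitely many lattice points are relevant. The weight vectors which satisfy the hypothesis and violate the conclusion are therefore described by a Boolean combination of finitely many rational linear inequalities. So we may assume that the $\lambda_i$ are rational, with common denominator $q$. We may also assume that $Z$ has no interior lattice point, as otherwise $H=\R^n$ works.

Put $P=\prod_i(1-z^{b_i})^{q\lambda_i}$ and $U=\{(z,w)\in\T\times\C^*\mid w^q=P(z)\}$. The group $\Gamma$ of $q$th roots of unity acts on $U$ by multiplying $w$. Let $Y$ be the blow-up of $\mathbf P^n\supset\T$ at $\mathbf 1$. By equivariant resolution of singularities, $U$ has a smooth projective $\Gamma$-equivariant compactification $W$, possibly disconnected, which maps to $Y$ and whose boundary is a simple normal crossing divisor. Consider
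$$\omega:=w^{-1}\Omega,\qquad \Omega:=d\log z_1\wedge\dots\wedge d\log z_n.$$
The group $\Gamma$ acts on $\omega$ by a character $\chi$.

\vskip1mm
{\it Step 1: the poles of $\omega$.} Let $D$ be a boundary component, let $v$ be the order of vanishing along $D$, and put $v_i=v(1-z^{b_i})$. We use repeatedly that a wedge of logarithmic differentials has order at least $-1$.

Among the $b_i$ with $v_i>0$, choose a maximal independent family $J$ greedily, in decreasing order of $v_i$. For $i\in J$ the function $z^{b_i}$ has order zero, and
$$d\log z^{b_i}=-z^{-b_i}(1-z^{b_i})\,d\log(1-z^{b_i}).$$
Completing $J$ to a rational basis, we get $1+v(\Omega)\ge\sum_{i\in J}v_i$. Hence
$$v(w)=\sum_i\lambda_iv_i\le\sum_{\tau\ge1}\ \sum_{v_i\ge\tau}\lambda_i\le\sum_{\tau\ge1}\operatorname{rank}\{b_i\mid v_i\ge\tau\}=\sum_{i\in J}v_i\le1+v(\Omega).$$
So $\omega$ has at most a simple pole along $D$. If it has a pole, all these inequalities are equalities. Then no $v_i$ is negative, and by hypothesis each set $\{i\mid v_i\ge\tau\}$ is empty or contains all indices. This leaves two types of polar components.

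(a) All $v_i$ vanish and $v(\Omega)=-1$. The homomorphism $u\mapsto v(z^u)$ is nonzero, since $\Omega$ is regular on $\T$. So it is a positive multiple of a surjection $\phi:\Z^n\to\Z$, and $\phi(b_i)\ge0$ for all $i$. Choose monomial coordinates $(z',s)\in\T'\times\C^*$, where $\T'$ has character lattice $\ker\phi$ and $v(s)>0$. Then $D$ maps rationally into the divisor $\{s=0\}$ of $\T'\times\C$.

In fact $D$ dominates this divisor. Otherwise there would be local coordinates $s,y_2,\dots,y_n$ at a general point of the image with $v(y_2)>0$. As $\Omega$ is a unit times $y_2\cdots y_n$ times a wedge of logarithmic differentials, it would have no pole along $D$.

(b) All $v_i$ are equal and positive, and $1+v(\Omega)=nv_1$. As the $b_i$ generate $\Z^n$, the functions $1-z^{b_i}$ generate the ideal of $\mathbf 1$. So $D$ lies over $\mathbf 1$, and its general point maps to the chart of $Y$ in which $s=1-z^{b_1}$ defines the exceptional divisor. In this chart the form $s^{-n}\Omega$ has a simple pole along $\{s=0\}$. It also has a pole along $D$. The argument in (a) shows that $D$ dominates the exceptional divisor. Conversely, every divisor dominating the exceptional divisor is a pole of $\omega$.

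Let $E$ be the union of the components of type (b). It is nonempty. It does not meet the components of type (a), which lie over $\mathbf P^n\setminus\T$. Its components are also pairwise disjoint, since blowing up an intersection of two of them would produce a polar divisor over $\mathbf 1$ that does not dominate the exceptional divisor. Therefore $\eta:=\Res_E\omega$ is a nonzero holomorphic $(n-1)$-form on the smooth variety $E$.

\vskip1mm
{\it Step 2: the obstruction.} Consider the sequence
$$0\to K_W\to K_W(E)\to K_E\to0.$$
Suppose $\eta$ is the residue of a global section of $K_W(E)$. Averaging over $\Gamma$, we may take this section to be $g\omega$, with $g$ a nonzero rational function on $\T$. The form $g\omega$ is square integrable away from $E$. By \eqref{growth}, the integral of Lemma \ref{newton} with $Q=Z$ converges outside any neighborhood of $\mathbf 1$. Thus $g$ is holomorphic on $\T\setminus\{\mathbf 1\}$, hence on $\T$ as $n\ge2$, and the whole integral converges. This gives an interior lattice point of $Z$, contrary to our assumption.

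So $\eta$ has nonzero image in $H^1(W,K_W)$. Under Serre duality, the connecting map is the transpose of the restriction $H^{n-1}(W,\mathcal O_W)\to H^{n-1}(E,\mathcal O_E)$. By Hodge theory, every class in $H^{n-1}(W,\mathcal O_W)$ is represented by the conjugate of a closed holomorphic form; see \cite{GH} for these facts. We obtain a holomorphic $(n-1)$-form $\theta$ on $W$ with
$$\int_E\eta\wedge\bar\theta\ne0.$$
Only the $\chi$-component of $\theta$ contributes to this integral, so we may assume that $\Gamma$ acts on $\theta$ by $\chi$.

\vskip1mm
{\it Step 3: the residue theorem.} The form $\omega$ and its residues have simple poles along normal crossing divisors, so their coefficients are locally integrable. As a current, $\bar\partial\omega$ is a constant multiple of $\sum_D\Res_D\omega\wedge[D]$. Testing against the closed form $\bar\theta$ gives
$$\sum_D\int_D\Res_D\omega\wedge\bar\theta=0.$$
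Hence there is a $\phi$ as in (a) whose components make a nonzero total contribution. Let $D_\phi$ be their disjoint union, and let $H$ be the hyperplane spanned by $\ker\phi$.

Since all $\phi(b_i)\ge0$, the function $P$ is regular on $\T'\times\C$, and it restricts on $\{s=0\}$ to $P_0=\prod_{b_i\in H}(1-z^{b_i})^{q\lambda_i}$. The cover $w^q=P$ is unramified where $P\neq0$. So $D_\phi$, which is $\Gamma$-stable, is birational to the cover $w^q=P_0$ of $\T'$. On it $\Res\omega=\pm w^{-1}\Omega'$, where $\Omega'$ is the invariant form of $\T'$. By the choice of character, $\theta$ restricts to $gw^{-1}\Omega'$ with $g$ rational on $\T'$. Put $\rho=\prod_{b_i\in H}|1-z^{b_i}|^{-2\lambda_i}$. Then
$$\int_{\T'}|g|^2\rho\,d\mu<\infty,\qquad \int_{\T'}\bar g\rho\,d\mu\ne0.$$
The first relation holds because $\theta$ is holomorphic on the compact variety $D_\phi$. The second integral is a multiple of the contribution of $D_\phi$, and converges absolutely.

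By \eqref{growth} and Lemma \ref{newton}, $g$ is a nonzero Laurent polynomial with exponents in the interior of $Z_H$, taken in $H$. In particular the $b_i\in H$ generate a subgroup $\Lambda$ of finite index in $\ker\phi$. The function $\rho$ is invariant under the finite subgroup of $\T'$ annihilating $\Lambda$. Averaging $g$ over this subgroup preserves the second integral and deletes all monomials with exponent outside $\Lambda$. So some exponent of $g$ lies in $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We pass to a limit in which the sequence becomes a weighted family of flats. Decompositions of this type come from \cite{AD,NV,PZ}. The role of the lattices generated by the faces of a polytope was recognized by Zakharov \cite{Za} in the Erd\H os--Ginzburg--Ziv problem.

\begin{definition}
Let $V$ be a finite-dimensional space over an uncountable field $\K$ of characteristic zero. A {\it system} is a countable family of flats $L_i\subset V$ with weights $\lambda_i>0$ of finite sum. We write $\lambda(H)$ for the weight of the flats contained in $H$.

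For a finite set $I$ of indices, $\Phi_I$ is the group of linear forms $\phi$ that take a constant integer value $\phi(L_i)$ on each $L_i$, $i\in I$. A {\it null vector} is a real vector $(x_i)_{i\in I}$, with $I\ne\emptyset$ and $0<x_i<\lambda_i$, such that
$$\sum_{i\in I}x_i\phi(L_i)\in\Z\quad\text{for all }\phi\in\Phi_I.$$
The system is {\it free} if it has no null vector.
\end{definition}

No flat of a free system contains $0$. It is immediate that freeness is preserved by deleting flats, shrinking a flat to a subflat, merging equal flats, and splitting the weight of a flat among several copies.

Let $p\to\infty$ along a sequence of primes, and for each one let $A$ be a zero-sum-free sequence in $\F_p^d$. By Theorem \ref{old}, $|A|\le dp$. Fix a nonprincipal ultrafilter. Limits, the symbol $o(\cdot)$ and assertions about individual $p$ are understood along it. The ultraproduct $\K$ of the fields $\F_p$ is uncountable and has characteristic zero.

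Counting measure divided by $p$ induces a finite Loeb measure on the ultraproduct of the sequences $A$. For $j=0,\dots,d$ in turn, select every $j$-dimensional flat $L\subset\K^d$ such that the terms lying in $L$, but in no selected flat of smaller dimension, have positive measure. Take this measure as the weight of $L$. These sets of terms are disjoint up to null sets, and each meets every proper subflat of its flat in a null set. We obtain a system $(L_i,\lambda_i)$ of total weight $\lim|A|/p$, which we call the {\it limit system}.

Every Loeb measurable set agrees with an internal set up to a null set. So there are subsequences $A_i\subset A$ lying in $L_i$, with $|A_i|=(\lambda_i+o(1))p$, such that every proper subflat of $L_i$ contains $o(p)$ terms of $A_i$. Any finitely many of the $A_i$ can be taken disjoint. Write $L_i=a_i+H_i$, where $H_i$ is the direction of $L_i$.

We need the rich hyperplane lemma of Nguyen and Vu \cite[Section 3]{NV}, which builds on the work of Alon and Dubiner \cite{AD}.

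\begin{lemma}\label{NV}
Given $r\geq 1$ and $\beta,\delta>0$, there is $\ep>0$ such that the following holds for large $p$. If a sequence $B$ in $\F_p^r$ has at least $\delta p$ terms and no affine hyperplane contains $\ep p$ of them, then $m^*B=\F_p^r$ for some $1\le m\le\beta p$.
\end{lemma}

It follows that if $B\subset A_i$ and $0<\lim m/p<\lim|B|/p$, then
\begin{equation}\label{fill}
m^*B=ma_i+H_i.
\end{equation}
This is trivial if $H_i=0$. Otherwise apply the lemma to $\lfloor\beta p\rfloor$ terms of $B-a_i$, with $\beta$ small, and add a fixed collection of other terms.

\begin{lemma}\label{limit}
The limit system is free.
\end{lemma}

\begin{proof}
Suppose $x=(x_i)_{i\in I}$ is a null vector. Put $H=\sum_{i\in I}H_i$ and
$$\Gamma_p=\Big\{m/p\ \Big|\ m\in\Z^I,\ \sum m_ia_i\in H\Big\}\subset(\R/\Z)^I.$$
The limits of points of $\Gamma_p$ form a closed subgroup $\Gamma$. Let $c\in\Z^I$ annihilate $\Gamma$. Then $c$ annihilates $\Gamma_p$, for otherwise it would take a value in $[1/3,2/3]$ on $\Gamma_p$, and hence on $\Gamma$. By linear algebra over $\F_p$, we have $c_i=\phi(a_i)$ for a linear form $\phi$ vanishing on $H$. In the limit $\phi\in\Phi_I$, so $c$ annihilates $x$.

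By duality, $x\in\Gamma$. Thus there are integers $m_i=(x_i+o(1))p$ with $\sum m_ia_i\in H$. By \eqref{fill}, $0\in\sum_im_i^*A_i\subset S_A$, a contradiction.
\end{proof}

\begin{lemma}\label{contract}
If a free system contains a point $e$ of weight $1$, then the images of the other flats in $V/\K e$ form a free system.
\end{lemma}

\begin{proof}
Let $(x_i)_{i\in I}$ be a null vector of the quotient system. We construct a null vector of the original one. If $e$ is not in the span of the $L_i$, $i\in I$, then every $\phi\in\Phi_I$ agrees on these flats with a form vanishing at $e$. In this case $x$ itself is null.

Otherwise let $\Psi=\{\phi\in\Phi_I\mid\phi(e)\in\Z\}$ and $\Psi_0=\{\phi\in\Phi_I\mid\phi(e)=0\}$. If $\Psi=\Psi_0$, adjoin $e$ with coefficient $1/2$. If not, write $\Psi=\Psi_0\oplus\Z\phi_0$. Since $e$ is in the span of the flats, the integer vector $(\phi_0(L_i))_{i\in I}$ is not a linear combination of the vectors coming from $\Psi_0$. So we can perturb $x$, without changing $\sum x_i\phi(L_i)$ for $\phi\in\Psi_0$, to make $\sum x_i\phi_0(L_i)$ a noninteger. Now adjoin $e$ with a coefficient $x_e\in(0,1)$ for which $\sum x_i\phi_0(L_i)+x_e\phi_0(e)\in\Z$.
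\end{proof}

\begin{lemma}\label{point}
A free system of weight at least $\dim V\ge1$ contains, after equal flats are merged, a point of weight exactly $1$.
\end{lemma}

\begin{proof}
Replace $V$ by a minimal nonzero subspace with $\lambda(V)\ge\dim V$, and put $d=\dim V$. There is $0<c<1$ such that $\lambda(H)\le\dim H-c$ for all proper nonzero $H$. Indeed, suppose that a sequence of subspaces of dimension $0<j<d$ has weights tending to $j$. Pass to a subsequence along which each flat is eventually inside or eventually outside. The flats that are eventually inside have weight $j$ and span at most $j$ dimensions, contradicting minimality.

Let $I$ be a finite set of indices omitting a weight $\tau<c$. For proper nonzero $H$,
\begin{equation}\label{gap}
\sum_{i\in I,\ L_i\not\subset H}\lambda_i\ge\codim H+c-\tau.
\end{equation}
These flats span $V$, so $\Phi_I$ embeds in $\Z^I$. Let $\phi_1,\dots,\phi_n$ be a basis of $\Phi_I$. Integer vectors independent over $\Z$ are independent over $\K$, so $\pi=(\phi_1,\dots,\phi_n)$ maps $V$ onto $\K^n$. The vectors $b_i=\pi(L_i)$ generate $\Z^n$, because any rational combination of the $\phi_j$ that is integral on the flats belongs to $\Phi_I$. By freeness, $n\geq1$ and the zonotope $Z=\sum_{i\in I}[0,\lambda_i]b_i$ has no interior lattice point.

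If $n<d$, the preimage under $\pi$ of any proper subspace is proper and nonzero, with the same codimension. Then \eqref{gap} and Lemma \ref{cover} give a contradiction. So $\pi$ is an isomorphism for every such $I$, and all flats are points. If $\lambda(V)>d$, Lemma \ref{cover} again applies for large $I$. Thus $\lambda(V)=d$.

Suppose there are more than $3^d$ distinct points. Fix $3^d+1$ of them, and fix $0<\theta<c/3$ smaller than their weights. Choose $I$ containing them, with $\tau<\theta$. Two of these points give vectors $b,b'$ with $b-b'=3u$ and $0\ne u\in\Z^n$. Decrease their weights by $\theta$ and add $u$ with weight $3\theta$. The new zonotope lies in a translate of $Z$. Its total weight exceeds $d$, so by \eqref{gap} it satisfies the hypothesis of Lemma \ref{cover}. This is again a contradiction.

So the system is finite, and we let $I$ consist of all indices. If $d\ge2$, Theorem \ref{zon} gives a nonempty $J\subset I$ and an identity $\sum_Jx_ib_i=\sum_Jn_ib_i$, with $0<x_i<\lambda_i$ and $n_i\in\Z$. The vector $(x_i-n_i)$ is a real combination of rational relations among the $b_i$. Hence $\sum_Jx_i\phi(L_i)=\sum_Jn_i\phi(L_i)\in\Z$ for all $\phi\in\Phi_J$, contradicting freeness.

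Therefore $d=1$. The interval $Z$ contains $0$, has length $\sum\lambda_i|b_i|\ge1$, and has no interior integer. So the $b_i$ are all $1$ or all $-1$.
\end{proof}

Lemmas \ref{contract} and \ref{point} give the following, by induction on the dimension.

\begin{corollary}\label{sys}
A free system in a space of dimension $d$ has weight at most $d$. If equality holds, there is a basis with $\lambda(\Pi_j)=1$ for $j=1,\dots,d$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main1}]
If the theorem fails for some $\ep$, there are counterexamples with $p\to\infty$ and $|A|/p\to d$. Their limit system is free and has weight $d$. Corollary \ref{sys} gives bases of $\F_p^d$ for which every level contains at least $(1-o(1))p$ terms, a contradiction.
\end{proof}

\section{An exchange lemma for subset sums}

In this section we work in $\F_p^k$, and polynomials have coefficients in $\Fb$. The {\it $D$-closure} of a set $X$ is the set of common zeros in $\Fb^k$ of the polynomials of degree at most $D$ that vanish on $X$. We begin with three lemmas on subset sums.

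\begin{lemma}\label{bases}
Let $B$ consist of $m<p$ disjoint bases of $\F_p^r$. Then no nonzero polynomial of degree at most $m$ vanishes on $\Sigma(B)$. In particular $|\Sigma(B)|\ge\binom{m+r}{r}$.
\end{lemma}

\begin{proof}
If $f$ is nonconstant and has degree less than $p$, then the first basis has a term $a$ for which $f(x+a)-f(x)$ is nonzero. If $f$ vanishes on $\Sigma(B)$, this difference vanishes on the subset sums of the other bases. Now use induction on $m$.
\end{proof}

Call a sequence $R$ {\it $D$-rich} if, for some subspace $H$ of dimension $r\geq1$, it has $r+1$ disjoint subsequences $B_j$ lying in $H$ with $|\Sigma(B_j)|>D^r$. The next lemma is a simple zero estimate in the manner of Masser and W\"ustholz \cite{MW}.

\begin{lemma}\label{zero}
If $R$ is $D$-rich and $1\le D<p$, then the $D$-closure of $\Sigma(R)$ contains a line $y+\Fb v$ with $0\ne v\in\F_p^k$.
\end{lemma}

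\begin{proof}
Work in $H\otimes\Fb$ and put $X_j=\Sigma(B_j)$. Let $Y_0$ be the $D$-closure of $X_1+\dots+X_{r+1}$, and let $Y_j=\{x\mid x+X_1+\dots+X_j\subset Y_0\}$. Then $Y_0\supset\dots\supset Y_{r+1}\ni0$, so $\dim Y_j=\dim Y_{j+1}$ for some $j$.

Let $V$ be a component of $Y_{j+1}$ of this dimension. Every $V+x$ with $x\in X_{j+1}$ is a component of $Y_j$. By B\'ezout's inequality \cite[Proposition 2.3]{HS}, a subset of affine $r$-space defined by equations of degree at most $D$ has at most $D^r$ components. Hence $V+v=V$ for some $0\ne v\in H$. So $Y_0$ contains $y+\F_pv$ for $y\in V$, and it contains the whole line because $D<p$.
\end{proof}

\begin{lemma}\label{relation}
Given $r$ and $K\geq1$, there is $C$ such that the following holds when $C\le n\le p/C$. Let $X\subset\F_p^r$ satisfy $0<|X|\le Kn^r$. Let $u_1,\dots,u_r$ be a basis and $b$ a vector, and suppose that
\begin{equation}\label{period}
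|(X+a)\setminus X|\le K|X|/n
\end{equation}
for $a=b,u_1,\dots,u_r$. Then $c_0b=\sum c_iu_i$ for some integers with $1\le c_0\le C$ and $|c_i|\le C$.
\end{lemma}

\begin{proof}
Put $h=\lfloor n/(2K(r+1))\rfloor$. Every $z=jb+\sum j_iu_i$ with $0\le j,j_i\le h$ satisfies $|(X+z)\cap X|\ge|X|/2$, and at most $2|X|$ vectors have this property. So some $z$ has at least $\kappa h$ such representations, where $\kappa=\kappa(r,K)>0$. These have distinct values of $j$, two of which differ by some $1\le c_0\le2/\kappa$. Subtracting gives $c_0b=\sum c_iu_i$ with $|c_i|\le h$.

At least $\kappa^2h/2$ of the values of $j$ lie in one class modulo $c_0$. So for at least $\kappa^2h/2$ integers $l\in[0,h]$, the residue $lc_i$ lies in a fixed interval of $h+1$ residues modulo $p$. If $c_i\ne0$, the number of such $l$ is at most
$$\Big(\frac{h|c_i|}p+2\Big)\Big(\frac h{|c_i|}+1\Big)\le\frac{2h^2}p+\frac{4h}{|c_i|}.$$
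For large $C$ we have $h/p\le\kappa^2/8$, and therefore $|c_i|\le16/\kappa^2$.
\end{proof}

We now set up a polynomial form of Olson's group ring argument. Let $\Delta_af(x)=f(x)-f(x-a)$. For a sequence $M$ in $\F_p^k$, define
$$P_M:=\Big(\prod_{a\in M}\Delta_a\Big)\prod_{j=1}^k(1-x_j^{p-1}).$$
This polynomial has degree at most $k(p-1)-|M|$, and it is zero if that number is negative. For $x\in\F_p^k$,
\begin{equation}\label{count}
P_M(x)=\sum_{B\subset M,\ \sigma(B)=x}(-1)^{|B|}.
\end{equation}

Fix $M$ with $|M|=k(p-1)+t$, and fix $y\in\Fb^k$. For $R\subset M$ put $\Lambda(R):=P_{M\setminus R}(y)$, and assume that $\Lambda$ is not identically zero. Call $R$ {\it critical} if $\Lambda(R)\ne0$ and $|R|$ is as small as possible. We denote this size by $s$. Clearly $s\ge t$. Expanding $\prod_{a\in B}(1-\Delta_a)$ gives, for any $B\subset R\subset M$,
\begin{equation}\label{expand}
P_{M\setminus R}(y-\sigma(B))=\sum_{B'\subset B}(-1)^{|B'|}\Lambda(R\setminus B').
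\end{equation}
In particular,
\begin{equation}\label{const}
P_{M\setminus R}\text{ is a nonzero constant on }y-\Sigma(R)\text{ if $R$ is critical}.
\end{equation}

A family of sets {\it shatters} $R$ if every subset of $R$ is the intersection of $R$ with a member of the family.

\begin{fact}\label{shatter}
If $y\in\Sigma(M)$, then critical sets exist, and each of them is shattered by $\{B\subset M\mid\sigma(B)=y\}$. So this family shatters a set of size at least $|M|-k(p-1)$.
\end{fact}

Indeed, $P_B(y)=\pm1$ for a minimal $B$ with sum $y$. The rest follows from \eqref{count} and \eqref{const}.

\begin{lemma}[Exchange lemma]\label{exchange}
Given positive integers $k$ and $K$, there is $C>4K$ with the following property. Put $\eta=1/(40k^3)$. Let $M$ be a sequence of nonzero vectors, partitioned into $M_0$ and $M_1$ with $|M_1|\le p/4$. Let $y,t,s$ be as above, with $t\ge0$ and $C\le s\le p/C$. Assume that $M_1=\emptyset$ or $s-t\le\eta s$. Then there is a critical $R$ such that $R_0:=R\cap M_0$ has at least $s/C$ terms and one of the following holds:
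\begin{itemize}
\item[(i)] $R_0$ is $Ks$-rich;
\item[(ii)] some vector occurs at least $s/C$ times in $R_0$ and at least $p/C$ times in $M_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a subset of a critical set a {\it face}. For a face $\gamma$, let $\Av(\gamma)$ be the set of {\it available} terms, that is, the terms $b\notin\gamma$ such that $\gamma+b$ is a face. (Here $+b$ and $-b$ denote the insertion and deletion of a term.) This set shrinks as $\gamma$ grows, and it is nonempty when $|\gamma|<s$. We build a face in stages. Put $N=\lfloor s/(4k)\rfloor$ and $n=\lfloor N/(k+6)\rfloor\ge s/(30k^2)$.

\vskip1mm
{\it Step 1: stabilizing the spans.} Start with the empty face. Whenever adding at most $N$ terms can decrease the span of $\Av(\gamma)$ or of $\Av(\gamma)\cap M_0$, do so. This happens at most $2k$ times. We reach a face $\gamma_0$ and subspaces $H,H_0$ such that these two spans equal $H$ and $H_0$ for every face $\gamma\supset\gamma_0$ with $|\gamma\setminus\gamma_0|\le N$. All these faces have fewer than $s$ terms, so $r:=\dim H\ge1$. The remaining stages add at most $(k+5)n\le N-k$ terms in total. Thus we can always add a basis of $H$, or a basis of $H_0$ taken from $M_0$.

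\vskip1mm
{\it Step 2: a trace identity.} Call a face $\gamma\supset\gamma_0$ {\it linear} if the following holds. Whenever $R\supset\gamma$ is critical, the terms $u_1,\dots,u_r\in R\setminus\gamma$ form a basis of $H$, and $b=\sum\beta_iu_i$ is a term of $\Av(\gamma)\setminus R$, we have
\begin{equation}\label{lin}
\Lambda(R)=\sum_i\beta_i\Lambda(R-u_i+b).
\end{equation}
A face containing a linear face is linear. We claim that
\begin{equation}\label{many}
|\Av(\gamma)|\ge p-k\quad\text{if $\gamma$ is linear and }|\gamma\setminus\gamma_0|\le N-k.
\end{equation}

Choose $u_1,\dots,u_r$ and $R$ as above, and linear forms $\phi_i$ with $\phi_i(u_j)=\delta_{ij}$. By \eqref{count}, for $M'=M\setminus(R-u_i)$,
$$\phi_i(x)P_{M'}(x)=-\sum_{b\in M'}\phi_i(b)P_{M'-b}(x-b)$$
on $\F_p^k$. Both sides have degree less than $p$, so this is an identity of polynomials. Evaluate it at $y$. Since $\Lambda$ vanishes on sets of size less than $s$, \eqref{expand} gives
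$$\Lambda(R)+\sum_{b\notin R}\phi_i(b)\Lambda(R-u_i+b)=0.$$
Only terms $b\in\Av(\gamma)$ contribute, because $R-u_i+b$ contains $\gamma+b$. Summing over $i$ and using \eqref{lin}, we get
$$\big(r+|\Av(\gamma)\setminus R|\big)\Lambda(R)=0.$$
So $p$ divides $r+|\Av(\gamma)\setminus R|$, which proves \eqref{many}.

To verify \eqref{lin} we shall use the polynomial $f(x)=P_{M\setminus(R+b)}(y-x)$, of degree at most $s+1-t$. By \eqref{expand},
\begin{equation}\label{slope}
f(x)-f(x+a)=\Lambda(R+b-a)\quad\text{for }x\in\Sigma(\gamma),\ a\in\{b,u_1,\dots,u_r\}.
\end{equation}

\vskip1mm
{\it Step 3: adding terms of $M_0$.} Suppose $M_1\ne\emptyset$. Add $\lfloor n/k\rfloor\ge s-t$ bases of $H$ to the face. By Lemma \ref{bases}, \eqref{slope} then holds for all $x\in H$, and this implies \eqref{lin}. So the face is linear. By \eqref{many} and the bound on $|M_1|$, we can now add $n$ terms of $M_0$. If $M_1=\emptyset$, simply add any $n$ terms. In both cases the required lower bound on $|R_0|$ is secured, and $r_0:=\dim H_0\ge1$.

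\vskip1mm
{\it Step 4: testing for richness.} Try to add $r_0+1$ successive blocks, each consisting of at most $n$ terms of $M_0$ and having more than $(Ks)^{r_0}$ subset sums. If this succeeds, (i) holds. Otherwise we reach a face to which no such block can be added.

Now build a block $B\subset M_0$, starting with $\lfloor n/(2k)\rfloor$ bases of $H_0$. By Lemma \ref{bases}, $X=\Sigma(B)$ has $\gg_k n^{r_0}$ elements. As long as some available term of $M_0$ multiplies $|X|$ by more than $1+K_1/n$, add it to $B$. If $K_1=K_1(k,K)$ is large, the bound $|X|\le(Ks)^{r_0}\le K_1n^{r_0}$ stops this process before $|B|$ reaches $n$. Call the resulting face $\gamma_1$.

All terms of $\Av(\gamma_1)\cap M_0$ satisfy \eqref{period} with constant $K_1$, and they span $H_0$. By Lemma \ref{relation}, they take at most $C_1=C_1(k,K)$ distinct values.

Moreover, $\gamma_1$ is linear. This is already known if $M_1\ne\emptyset$. If $M_1=\emptyset$, take $R,u_i,b$ as in the definition, and the bounded relation $c_0b=\sum c_iu_i$ given by Lemma \ref{relation}. It defines a closed walk of bounded length with steps $\pm b,\pm u_i$. By \eqref{period}, and since $n$ is large, some translate of this walk lies in $X$. Summing \eqref{slope} along it gives $c_0\Lambda(R)=\sum c_i\Lambda(R-u_i+b)$, which is \eqref{lin}.

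\vskip1mm
{\it Step 5: conclusion.} Extend $\gamma_1$ by $n$ more terms, one at a time. By \eqref{many}, at least $p/2$ terms of $M_0$ are available at each step. So we can choose one whose value occurs at least $p/(2C_1)$ times in $M_0$. Some value is chosen at least $n/C_1$ times, and any critical set containing the final face satisfies (ii).
\end{proof}

\section{Proof of Theorem \ref{main2}}

The limit system of a sequence of sets contains no points. We first describe such systems. The use of a generic hyperplane section is borrowed from Pohoata and Zakharov \cite{PZ}.

\begin{lemma}\label{sets}
Let $\dim V=d\ge1$. A free system in $V$ without points has weight at most $d-1$. If equality holds, there is a basis with $\lambda(\Pi_j)=1$ for $j=2,\dots,d$.
\end{lemma}

\begin{proof}
For $d=1$ the system is empty. Let $d\ge2$, and suppose that the weight is at least $d-1$. Merge equal lines, and split each flat of higher dimension into copies of weight less than $1$. As $\K$ is uncountable, there is a subspace $V'$ of codimension one that contains neither the direction of any flat nor the intersection point of any two of the lines. We can then choose pairwise distinct points in the sets $L_i\cap V'$. They form a free system in $V'$. By Corollary \ref{sys}, the weight is exactly $d-1$ and one of the points has weight $1$. This point comes from a line $L$ of weight $1$.

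It now suffices to find a linear form that is constant on every flat, equal to $1$ on flats of total weight $1$ and to $0$ on the rest. We can then apply induction to its kernel. For $d=2$, take the form equal to $1$ on $L$. For $d\ge3$, let $U$ be the span of the flats other than $L$. The weight bound just proved shows that $\dim U\ge d-1$, and that $L\not\subset U$ if $U\ne V$.

Suppose $U=V$. Shrink $L$ to a point $e\in L$ and apply Lemma \ref{contract}. For all but countably many $e$, the quotient system has no points. By induction there is a form $\phi_e$ that vanishes at $e$ and has the required values on the other flats. Only finitely many forms take values in $\{0,1\}$ on a spanning family. So one of them vanishes at two points of $L$, and hence on $L$.

Suppose $U$ is a hyperplane. If $L\cap U=\emptyset$, take the form with kernel $U$ that equals $1$ on $L$. Otherwise $L\cap U$ is a point $e$. Together with the other flats it forms a free system of weight $d-1$ in $U$. In the basis given by Corollary \ref{sys} we have $e_1=e$, since $e$ is the only point. The last coordinate on $U$ therefore vanishes at $e$, and we extend it to $V$ so that it vanishes on $L$.
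\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose the theorem fails for some $\ep$. For each positive integer $i$, take a counterexample with $p\ge i$, $\delta=1/i$ and $C=i$, and pass to the limit system. Lemmas \ref{limit} and \ref{sets} give bases for which every flat lies in one of $\Pi_2,\dots,\Pi_d$, and each of these levels contains $(1+o(1))p$ elements of $A$. So it is the second conclusion that fails. Put $k=d-1$, and let $T$ be the sequence of images of $A\setminus V_1$ in $\F_p^d/V_1\cong\F_p^k$. Then
$$|T|=k(p-1)+t,\qquad t\to\infty.$$
Below, ``shattered'' refers to the family $\mathcal F=\{B\subset A\mid\sigma(B)\in V_1\}$. Let $m$ be the largest size of a shattered set.

\vskip1mm
{\it Step 1: $m=o(p)$.} Suppose not. Subsets of shattered sets are shattered, so some $A_i$ contains a shattered set $R$ with $\lim|R|/p>0$. Choose $i$ so that the level $\Pi_j\supset L_i$ is as low as possible. Take $B\in\mathcal F$ with $|B\cap R|=\lfloor|R|/2\rfloor$. By \eqref{fill}, we can change $\sigma(B)$ by any element of $H_i$ by replacing $B\cap R$ with another subset of $R$ of the same size. Since $A$ is zero-sum-free, $V_1\not\subset H_i$. As $0\ne H_i\subset V_{j-1}$, we have $j\ge3$, and $V_{j-1}/(V_1+H_i)$ has dimension at most $j-3$.

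The set $A'=A\cap V_{j-1}$ is disjoint from $R$ and has at least $(j-2-o(1))p$ elements. Consider the sets $B'\subset A'$ with $\sigma(B')\equiv\sigma(B\cap A')$ modulo $V_1+H_i$. By Fact \ref{shatter}, they shatter a set of size $(1-o(1))p$. Each $B'$ is the intersection of $A'$ with a member of $\mathcal F$: substitute $B'$ for $B\cap A'$, and correct the sum inside $R$. So $\mathcal F$ shatters a subset of $A'$ of size $(1-o(1))p$. This subset has positive measure in some $A_{i'}$ of level below $j$, contradicting the choice of $j$.

\vskip1mm
Put $\eta=1/(40k^3)$, $K_0=2+1/\eta$ and $K=2K_0$. From now on $C$ denotes the constant of Lemma \ref{exchange}.

\vskip1mm
{\it Step 2: no shattered set has $t/C$ or more elements on a coset of $V_1$ that contains at least $p/C$ elements of $A$.} Suppose that such a coset contains $l$ elements of $A$. Some $B\in\mathcal F$ includes at least $\lfloor t/(2C)\rfloor$ of them and omits at least as many. If it includes exactly $h$, then $h(l-h)\ge\lfloor t/(2C)\rfloor\, l/2\ge p$.

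By the theorem of Dias da Silva and Hamidoune \cite{DH}, the sums of $h$ distinct elements of an $l$-element subset of $\F_p$ take at least $\min\{p,h(l-h)+1\}$ values. So a different choice of these $h$ elements makes $\sigma(B)=0$, a contradiction.

\vskip1mm
{\it Step 3: a first probe.} Call $R\subset T$ a {\it probe} if there is a line $\ell=y+\Fb v$, with $0\ne v\in\F_p^k$, such that $\ell$ lies in the $K_0|R|$-closure of $-\Sigma(R)$ and $P_{T\setminus R}(y)\ne0$. The last condition forces $|R|\ge t$.

Apply Lemma \ref{exchange} with $M_0=T$, $M_1=\emptyset$ and $y=0$. Critical sets are shattered by Fact \ref{shatter}, so $t\le s\le m$ and the lemma applies. Step 2 excludes (ii), so some critical $R$ is $Ks$-rich. By Lemma \ref{zero}, the $Ks$-closure of $-\Sigma(R)$ contains a line with direction in $\F_p^k$. The polynomial $P_{T\setminus R}$ has degree at most $s$ and is a nonzero constant on $-\Sigma(R)$, hence also on this line. Thus $R$ is a probe of size at most $m$.

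\vskip1mm
{\it Step 4: enlarging a probe.} Let $R$ be a largest probe subject to $\rho:=|R|\le K_0Cm$, and let $\ell=y+\Fb v$ be its line. Let $M_0=T\setminus R$, and let $M_1$ consist of $\nu=(1+1/\eta)\rho$ new copies of $v$. Consider $M=M_0\cup M_1$ with the point $y$. Its excess over $k(p-1)$ is $t'=t-\rho+\nu\ge\rho/\eta$. Since $P_{M\setminus M_1}(y)\ne0$, the critical size $s$ satisfies $t'\le s\le\nu$. Hence
$$s-t'\le\rho\le\eta s,\qquad t\le s\le\nu=o(p).$$
Let $R'$ be the critical set given by Lemma \ref{exchange}. Put $R_0=R'\cap M_0$ and $Q=P_{T\setminus(R\cup R_0)}$. The degree of $Q$ is at most $\rho+s\le K_0\rho$, and $P_{M\setminus R'}=\Delta_v^jQ$ for some $j\geq0$.

Suppose $P_{M\setminus R'}(y+z)\ne0$. Then $x\mapsto Q(x+z)$ does not vanish identically on $\ell$, so it does not vanish identically on $-\Sigma(R)$. That is,
\begin{equation}\label{transfer}
P_{M\setminus R'}(y+z)\ne0\ \Longrightarrow\ Q(x+z)\ne0\text{ for some }x\in-\Sigma(R).
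\end{equation}
By \eqref{const}, this applies to $z=-\sigma(B)$ for every $B\subset R_0$. Then \eqref{count} gives a member of $\mathcal F$ that meets $R_0$ exactly in $B$. So $R_0$ is shattered. It follows that $\rho\le s\le C|R_0|\le Cm$. It also follows, by Step 2, that (ii) fails, so $R_0$ is $Ks$-rich.

By Lemma \ref{zero}, the $Ks$-closure of $-\Sigma(R_0)$ contains a line $\ell_0=z+\Fb v_0$ with $0\ne v_0\in\F_p^k$. Since $P_{M\setminus R'}$ has degree at most $s$, \eqref{const} gives $P_{M\setminus R'}(y+z)\ne0$. By \eqref{transfer}, $Q(x+z)\ne0$ for some $x\in-\Sigma(R)$. The line $x+\ell_0$ lies in the $Ks$-closure of $-\Sigma(R\cup R_0)$, and $Ks\ge K_0|R\cup R_0|$. Thus $R\cup R_0$ is a probe, and
$$\rho<|R\cup R_0|\le K_0\rho\le K_0Cm.$$
This contradicts the choice of $R$ and completes the proof.
\end{proof}

\section{Concluding remarks}

Our proofs pass through a limit and give no explicit values for $\delta$, $C(d)$ or the least admissible prime. In particular, we have not determined the bounded term in Corollary \ref{olson} for $d\ge3$.

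The exact form of Property B does not extend to higher dimensions. In $\F_p^3$, with $p\geq5$, take $p-2$ copies of each standard basis vector and two copies each of $(\frac12,1,0)$ and $(\frac12,0,1)$. Every nonempty proper subsum of the last four terms has a coordinate equal to $1$. So this is a minimal zero-sum sequence of the maximal length $3p-2$, and no term has multiplicity $p-1$. It would be interesting to know whether a zero-sum-free sequence of length $d(p-1)-h$ always satisfies Theorem \ref{main1} with $\ep p$ replaced by $O_d(h+1)$.

\end{document}
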